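\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\dom}{\mathsf{D}}
\newcommand{\ta}{{\scriptscriptstyle\parallel}}
\newcommand{\no}{{\scriptscriptstyle\perp}}
\newcommand{\pd}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Block triangular elliptic systems]{A short proof of $L^2$ solvability for block triangular elliptic systems}
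\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Auscher, McIntosh and Mourgoglou on the $L^2$ Neumann, regularity and Dirichlet problems for elliptic systems on $\R^{1+n}_+$ with block triangular, transversally independent coefficients. Within the first order formalism, the one-sided Rellich estimates follow from Green's formula applied to a resolvent. The argument uses no fractional Sobolev spaces, interpolation theorems or method of continuity, and it treats the two triangular cases at once.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to simplify the proof of a theorem of Auscher, McIntosh and Mourgoglou \cite{AMM} on systems $\divv A\nabla u=0$ in the upper half-space, with bounded measurable complex coefficients that do not depend on the transversal variable $t$. When $A$ is block lower-triangular, the theorem says that the Neumann and Dirichlet problems are well-posed for $L^2$ data, and that at the boundary
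\begin{equation}\label{eq:RN}
\|\nabla_x u\|_2\le C\|\pd_{\nu_A}u\|_2 .
\end{equation}
When $A$ is block upper-triangular, it says that the regularity problem is well-posed, and that
\begin{equation}\label{eq:RR}
\|\pd_{\nu_A}u\|_2\le C\|\nabla_x u\|_2 .
\end{equation}
It has since been carried over to degenerate systems \cite{ARR}, to parabolic systems \cite{AEN} and to other spaces of data \cite{AmA}.

We start where \cite{AMM} starts, from the quadratic estimates for the first order operator $DB$ \cite{AKMc} and the semigroup representation of solutions \cite{AAM,AA}. These are the only substantial results that we quote. They hold for all $t$-independent elliptic coefficients, including those for which well-posedness fails \cite{Ax,Mo}. Some input of this depth is unavoidable, because for block diagonal $A$ the pair \eqref{eq:RN}, \eqref{eq:RR} contains the Kato square root estimate \cite{AHLMT}. What remains to be proved is that a coordinate projection $P$ is invertible on the positive spectral subspace of $DB$.

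In \cite{AMM} this is done by extending the functional calculus to a scale of Sobolev spaces and representing energy solutions on that scale. The off-diagonal entries of $\sgn(DB)$ are inverted at the orders $\pm1/2$ by the method of continuity. Invertibility is then brought to $L^2$ by two complex interpolation identities, each of which comes from a further application of a Kato square root theorem.

We stay in $L^2$ and show that if $Pg=0$, then the two spectral components of $g$ have comparable norms. To see this, put $f=(I+s|DB|)^{-1}g$. The condition $Pg=0$ becomes a relation of Robin type for $f$, and for triangular coefficients this gives a sign to the boundary term in Green's formula. Hence the two components of $f$ have comparable energies, and integration in $s$ finishes the proof. The Rellich estimates follow in one line. All of this, together with surjectivity, is in Section~\ref{sec:lemmas}. The three well-posedness theorems are read off in Section~\ref{sec:triangular}. In the last section, which is not needed for well-posedness, we check that \eqref{eq:RN} and \eqref{eq:RR} also hold for energy solutions, as in \cite{AMM}.

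Several ingredients are borrowed. Comparing the two sides of the boundary is a classical step in the method of layer potentials \cite{V}, and it appears in operator form in \cite[Lemma~5.1]{AMM}. Our integration in $s$ stands in for interpolation, in keeping with the link between quadratic estimates and interpolation developed in \cite{AMcN}. The duality that gives surjectivity is of a familiar kind; compare \cite{AR}. We have not found the resolvent argument of Lemma~\ref{lem:key} in the literature.

\section{Notation}

Let $n,m\ge1$. Vectors in $\C^{(1+n)m}$ are split into a normal part $v_\no\in\C^m$ and a tangential part $v_\ta\in\C^{nm}$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\R^n)$, and set
\[
\mH=\{f\in L^2(\R^n;\C^{(1+n)m}) : \curl_x f_\ta=0\}.
\]
We consider weak solutions $u\in H^1_{\mathrm{loc}}(\R^{1+n}_+;\C^m)$ of
\[
Lu=\divv_{t,x}A(x)\nabla_{t,x}u=0,\qquad
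A=\begin{bmatrix}a&b\\ c&d\end{bmatrix},
\]
where the blocks correspond to the above splitting. The matrix $A$ is bounded, measurable and \emph{strictly accretive on $\mH$}: for some $\lambda>0$,
\begin{equation}\label{eq:accr}
\re\ip{Af}{f}\ge\lambda\|f\|^2,\qquad f\in\mH .
\end{equation}
In particular $a^{-1}$ is bounded. We call $A$ \emph{block lower-triangular} if $b=0$ and \emph{block upper-triangular} if $c=0$.

The conormal derivative of $u$ is $\pd_{\nu_A}u=(A\nabla_{t,x}u)_\no$. Its conormal gradient $\nabla_Au$ has normal part $\pd_{\nu_A}u$ and tangential part $\nabla_xu$. The modified non-tangential maximal function and the square function norm are
\[
\wt N(g)(x)=\sup_{t>0}\,t^{-\frac{1+n}2}\|g\|_{L^2((t/2,2t)\times B(x,t))},\qquad
S(u)=\Big(\int_0^\infty\|\nabla_{t,x}u(t)\|^2\,t\,dt\Big)^{1/2}.
\]
The constants implicit in $\lesssim$ and $\approx$ depend only on $n$, $m$, $\lambda$ and $\|A\|_\infty$.

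\section{The first order formalism}

Nothing in this section is new. Set
\begin{equation}\label{eq:DB}
D=\begin{bmatrix}0&\divv_x\\-\nabla_x&0\end{bmatrix},\qquad
B=\begin{bmatrix}a^{-1}&-a^{-1}b\\ ca^{-1}&d-ca^{-1}b\end{bmatrix}.
\end{equation}
With its maximal domain in $L^2$, the operator $D$ is self-adjoint, and $\mH$ is the closure of its range. The matrix $B$ is again bounded and strictly accretive on $\mH$. If $Lu=0$, then $F=\nabla_Au$ satisfies $\pd_tF+DBF=0$ in the sense of distributions. See \cite[Section~3]{AAM} and \cite[Proposition~4.1]{AA}.

Let $T$ be the restriction of $DB$ to $\mH$, with domain $\dom(T)=\{f\in\mH: Bf\in\dom(D)\}$. The first result we quote is \cite[Theorem~3.1]{AKMc}; see also \cite[Section~3]{AAM}.

\begin{thm}\label{thm:calculus}
For any bounded measurable matrix $B$ that is strictly accretive on $\mH$, the operator $T$ is injective and bisectorial on $\mH$, satisfies quadratic estimates, and has a bounded holomorphic functional calculus.
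\end{thm}

We use the following standard consequences \cite{Mc}. The indicator functions $\chi^\pm$ of the right and left half-planes give complementary bounded projections $\chi^\pm(T)$. We denote their ranges by $\mH^\pm$ and write $f^\pm=\chi^\pm(T)f$. The operator
\[
\Lambda=|T|,\qquad \Lambda f=T(f^+-f^-),\qquad \dom(\Lambda)=\dom(T),
\]
is injective and sectorial of angle less than $\pi/2$. It commutes with the projections, and $\|\Lambda f\|\approx\|Tf\|$. The semigroup $e^{-t\Lambda}$ is bounded and analytic, and it tends strongly to $0$ as $t\to\infty$. The quadratic estimates for the functions $z^{1/2}e^{-z}$ and $z^{1/2}(1+z)^{-1}$ read
\begin{alignat}{2}
\int_0^\infty\|\Lambda e^{-t\Lambda}f\|^2\,dt&\approx\|\Lambda^{1/2}f\|^2,&\qquad& f\in\dom(T),\label{eq:Q1}\\
\int_0^\infty\|\Lambda^{1/2}(I+s\Lambda)^{-1}g\|^2\,ds&\approx\|g\|^2,&& g\in\mH.\label{eq:Q2}
\end{alignat}

The second result is from \cite{AAM} and \cite[Theorems~2.4, 8.2 and 9.2]{AA}.

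\begin{thm}\label{thm:rep}
Let $A$ be bounded, $t$-independent and strictly accretive on $\mH$.
\begin{enumerate}
\item The formula $\nabla_Au(t)=e^{-t\Lambda}f$ gives a bijection between the weak solutions of $Lu=0$ with $\wt N(\nabla u)\in L^2$, modulo constants, and the elements $f\in\mH^+$. One has $\|\wt N(\nabla u)\|\approx\|f\|$.
\item The weak solutions of $Lu=0$ with $S(u)<\infty$ are the functions
\[
u(t)=(Be^{-t\Lambda}f)_\no+\gamma,\qquad f\in\mH^+,\quad \gamma\in\C^m .
\]
They satisfy $\nabla_Au(t)=\pd_te^{-t\Lambda}f$ and $\|\wt N(u-\gamma)\|\lesssim S(u)\approx\|f\|$.
\end{enumerate}
\end{thm}

Part (2) is usually stated for $BD$. The two forms are equivalent because $B$ is an isomorphism from $\mH$ onto the closure of the range of $BD$ and intertwines $T$ with $BD$.

\section{Two operator theoretic lemmas}\label{sec:lemmas}

Let $P$ be either one of the orthogonal projections onto the normal and the tangential parts, and let $Q=I-P$ be the other. Both preserve $\mH$ and $\dom(D)$, and $DP=QD$ because $D$ is off-diagonal. Define
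\[
\omega(f,h)=\ip{PBf}{Th},\qquad f,h\in\dom(T).
\]
The first lemma is Green's formula in first order notation. It holds for all $B$.

\begin{lem}\label{lem:green}
For $f,h\in\dom(T)$,
\[
|\omega(f,h)|\lesssim\|\Lambda^{1/2}f\|\,\|\Lambda^{1/2}h\|,
\qquad
\pm\re\omega(f^\pm,f^\pm)\gtrsim\|\Lambda^{1/2}f^\pm\|^2 .
\]
\end{lem}

\begin{proof}
Since $D$ is self-adjoint and $DP=QD$, we also have $\omega(f,h)=\ip{Tf}{QBh}$. Put $f_t=e^{-t\Lambda}f$ and $h_t=e^{-t\Lambda}h$. The function $\omega(f_t,h_t)$ is continuous at $t=0$ and vanishes at infinity. Its derivative is $-\omega(\Lambda f_t,h_t)-\omega(f_t,\Lambda h_t)$. Using one expression for $\omega$ in each term, we get
\[
\omega(f,h)=\int_0^\infty\Big(\ip{PB\Lambda f_t}{Th_t}+\ip{Tf_t}{QB\Lambda h_t}\Big)\,dt .
\]
The upper bound follows from the Cauchy--Schwarz inequality and \eqref{eq:Q1}. If $f=h\in\mH^\pm$, then $Tf_t=\pm\Lambda f_t$. As $P+Q=I$, the real part of the integrand is then $\pm\re\ip{B\Lambda f_t}{\Lambda f_t}$. Accretivity and \eqref{eq:Q1} give the lower bound.
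\end{proof}

We now assume that $B$ is triangular, in the form $PBQ=0$. Then $PB=PBP$, so that
\begin{equation}\label{eq:sign}
\re\ip{PBf}{f}=\re\ip{BPf}{Pf}\ge0,\qquad f\in\mH .
\end{equation}

\begin{lem}\label{lem:key}
Assume $PBQ=0$. If $g\in\mH$ and $Pg=0$, then $\|g^+\|\approx\|g^-\|$.
\end{lem}

\begin{proof}
Fix $s>0$ and let $f=(I+s\Lambda)^{-1}g$. From $Pg=0$ we get $sP\Lambda f=-Pf$. Hence, by \eqref{eq:sign},
\[
\re\omega(f^++f^-,f^+-f^-)=\re\ip{PBf}{\Lambda f}=-s^{-1}\re\ip{PBf}{f}\le0 .
\]
Expanding the left-hand side gives
\[
\re\omega(f^+,f^+)-\re\omega(f^-,f^-)\le|\omega(f^+,f^-)|+|\omega(f^-,f^+)| .
\]
With $\alpha_\pm=\|\Lambda^{1/2}f^\pm\|$, Lemma~\ref{lem:green} turns this into $\alpha_+^2+\alpha_-^2\lesssim\alpha_+\alpha_-$. Therefore $\alpha_+\approx\alpha_-$, that is,
\[
\|\Lambda^{1/2}(I+s\Lambda)^{-1}g^+\|\approx\|\Lambda^{1/2}(I+s\Lambda)^{-1}g^-\|
\]
uniformly in $s$. Square, integrate over $s>0$ and apply \eqref{eq:Q2}.
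\end{proof}

\begin{prop}\label{prop:iso}
Assume $PBQ=0$. Then
\begin{equation}\label{eq:rellich}
\|f\|\lesssim\|Pf\|,\qquad f\in\mH^\pm,
\end{equation}
and $P:\mH^+\to P\mH$ is an isomorphism.
\end{prop}

\begin{proof}
If $f\in\mH^\pm$, then $(Qf)^\mp=-(Pf)^\mp$. Lemma~\ref{lem:key} with $g=Qf$ gives
\[
\|Qf\|\le\|(Qf)^+\|+\|(Qf)^-\|\lesssim\|(Qf)^\mp\|=\|(Pf)^\mp\|\lesssim\|Pf\| .
\]
This proves \eqref{eq:rellich}. In particular $P\mH^+$ is closed, and it remains to show that it is all of $P\mH$.

Let $T_*$, $\Lambda_*$ and $\mH_*^\pm$ be the objects associated with $B^*$ in place of $B$. We have $\ip{BTf}{h}=\ip{Bf}{T_*h}$ for $f\in\dom(T)$ and $h\in\dom(T_*)$. So if $f\in\mH^\pm$ and $h\in\mH_*^\mp$, the function $\ip{Be^{-t\Lambda}f}{e^{-t\Lambda_*}h}$ has derivative zero. As it vanishes at infinity,
\begin{equation}\label{eq:orth}
\ip{Bf}{h}=0,\qquad f\in\mH^\pm,\quad h\in\mH_*^\mp .
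\end{equation}

Suppose that $P\mH^+\ne P\mH$. The form $\ip{B\,\cdot}{\cdot}$ is coercive on $P\mH$, so the Lax--Milgram theorem provides a nonzero $h\in P\mH$ with $\ip{BPf}{h}=0$ for all $f\in\mH^+$. Since $h=Ph$ and $PB=PBP$, this means that $\ip{Bf}{h}=0$ for all $f\in\mH^+$. Let $k=\chi^+(T_*)h$ and, as before, $k^+=\chi^+(T)k$. Two applications of \eqref{eq:orth} give
\[
\ip{Bk}{k}=\ip{Bk^+}{k}=\ip{Bk^+}{h}=0 .
\]
Thus $k=0$ and $h\in\mH_*^-$. But $QB^*P=0$, so \eqref{eq:rellich} applies to $B^*$ with $P$ and $Q$ exchanged. It yields $\|h\|\lesssim\|Qh\|=0$, a contradiction.
\end{proof}

\begin{rem}
This section makes no use of the fact that $D$ is a differential operator or that $B$ is a multiplication. It applies in any Hilbert space in which $D$ is self-adjoint, $P$ is an orthogonal projection preserving $\dom(D)$ with $DP=(I-P)D$, and $B$ is bounded and strictly accretive on the closure of the range of $D$, provided $DB$ and $DB^*$ satisfy quadratic estimates there.
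\end{rem}

\section{Block triangular matrices}\label{sec:triangular}

By \eqref{eq:DB}, the hypothesis $PBQ=0$ holds in each of the following cases:
\begin{enumerate}
\item[(L)] $A$ is block lower-triangular and $P$ is the normal projection;
\item[(U)] $A$ is block upper-triangular and $P$ is the tangential projection.
\end{enumerate}
The next three theorems are Theorems~6.2, 6.4 and 6.6 of \cite{AMM}. Boundary values are limits in $L^2(\R^n)$ as $t\to0$.

\begin{thm}[Neumann problem]\label{thm:neu}
Let $A$ be block lower-triangular. For each $\varphi\in L^2(\R^n;\C^m)$ there is a weak solution of $Lu=0$, unique modulo constants, with $\wt N(\nabla u)\in L^2$ and $\pd_{\nu_A}u|_{t=0}=\varphi$. It satisfies \eqref{eq:RN} and $\|\wt N(\nabla u)\|\approx\|\varphi\|$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:rep}(1), the solutions in this class correspond to their traces $f=\nabla_Au|_{t=0}\in\mH^+$, and the boundary condition is $f_\no=\varphi$. By Proposition~\ref{prop:iso} in case (L), there is exactly one such $f$, and $\|f\|\approx\|\varphi\|$.
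\end{proof}

\begin{thm}[Regularity problem]\label{thm:reg}
Let $A$ be block upper-triangular. For each curl free $\varphi\in L^2(\R^n;\C^{nm})$ there is a weak solution of $Lu=0$, unique modulo constants, with $\wt N(\nabla u)\in L^2$ and $\nabla_xu|_{t=0}=\varphi$. It satisfies \eqref{eq:RR} and $\|\wt N(\nabla u)\|\approx\|\varphi\|$.
\end{thm}

\begin{proof}
The boundary condition is now $f_\ta=\varphi$. Apply Proposition~\ref{prop:iso} in case (U).
\end{proof}

\begin{thm}[Dirichlet problem]\label{thm:dir}
Let $A$ be block lower-triangular. For each $\varphi\in L^2(\R^n;\C^m)$ there is a unique weak solution of $Lu=0$ with $S(u)<\infty$ and $u|_{t=0}=\varphi$. It satisfies $\|\wt N(u)\|\approx S(u)\approx\|\varphi\|$.
\end{thm}

\begin{proof}
Since $b=0$, the solutions in Theorem~\ref{thm:rep}(2) are $u(t)=a^{-1}(e^{-t\Lambda}f)_\no+\gamma$. The boundary condition holds if and only if $\gamma=0$ and $f_\no=a\varphi$. By Proposition~\ref{prop:iso} in case (L), this determines exactly one $f\in\mH^+$, and $\|\wt N(u)\|\lesssim S(u)\approx\|f\|\approx\|\varphi\|$. Finally, Fubini's theorem gives $t^{-1}\int_{t/2}^{2t}\|u(\tau)\|^2\,d\tau\lesssim\|\wt N(u)\|^2$, and letting $t\to0$ we get $\|\varphi\|\lesssim\|\wt N(u)\|$.
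\end{proof}

\section{Energy solutions}

An \emph{energy solution} is a weak solution of $Lu=0$ with $\nabla u\in L^2(\R^{1+n}_+)$. Its conormal gradient $F=\nabla_Au$ lies in $L^2(\R_+;\mH)$ and solves $\pd_tF+DBF=0$. Hence $F$ is continuous on $[0,\infty)$ with values in $H^{-1}(\R^n)$, and
\begin{equation}\label{eq:integrated}
F(t)=F(0)-DB\int_0^tF(\tau)\,d\tau
\end{equation}
as distributions on $\R^n$. The two parts of $F(0)$ are the variational conormal derivative of $u$ and the gradient of the trace of $u$. So the following result gives the $L^2$ bounds of \cite{AMM} for the Neumann to Dirichlet map in case (L), and for the Dirichlet to Neumann map in case (U).

\begin{thm}\label{thm:energy}
In case {\rm(L)} or {\rm(U)}, let $u$ be an energy solution with $PF(0)\in L^2$. Then $u$ agrees, modulo constants, with the solution given by Theorem~\ref{thm:neu} or Theorem~\ref{thm:reg} for this datum. In particular $F(0)\in L^2$, and \eqref{eq:RN} or \eqref{eq:RR} holds, respectively.
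\end{thm}

\begin{proof}
We first note that
\begin{equation}\label{eq:flow}
F(\delta)\in\mH^+,\qquad F(t+\delta)=e^{-t\Lambda}F(\delta),\qquad t,\delta>0 .
\end{equation}
Indeed, Caccioppoli's inequality, applied to difference quotients in $t$, shows that $\pd_tu$ is a weak solution and that $t\nabla\pd_tu\in L^2(\R^{1+n}_+)$. So Theorem~\ref{thm:rep}(2) applies to $\pd_tu(\cdot+\delta)$. It gives $f_\delta\in\mH^+$ such that $F(t+\delta)-e^{-t\Lambda}f_\delta$ does not depend on $t$. This difference is zero, because $F\in L^2(\R_+;\mH)$ and $e^{-t\Lambda}f_\delta\to0$ as $t\to\infty$. This proves \eqref{eq:flow}.

The tangential part of $F(0)$ is curl free, so $PF(0)\in P\mH$. By Proposition~\ref{prop:iso} there is $f\in\mH^+$ with $Pf=PF(0)$. We must show that $G(t)=F(t)-e^{-t\Lambda}f$ vanishes. This function satisfies \eqref{eq:integrated} and \eqref{eq:flow}, it belongs to $L^2((0,1);\mH)$, and $PG(0)=0$. Thus for $0<t<1$,
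\[
PG(t)=-Dv_t,\qquad v_t=QB\int_0^tG(\tau)\,d\tau\in\dom(D),\qquad \|v_t\|\lesssim t^{1/2}\|G\|_{L^2((0,1);\mH)} .
\]
Let $w_t=(I+\Lambda)^{-1}G(t)$. Then $w_t\in\mH^+$ and $Tw_t=G(t)-w_t$. By Lemma~\ref{lem:green} and \eqref{eq:sign},
\[
\|\Lambda^{1/2}w_t\|^2\lesssim\re\ip{PBw_t}{G(t)-w_t}\le\re\ip{Bw_t}{PG(t)}
=-\re\ip{Tw_t}{v_t}\lesssim\|G(t)\|\,\|v_t\| .
\]
Since $\|G(t)\|^2$ is integrable near $0$, we have $\liminf_{t\to0}t^{1/2}\|G(t)\|=0$. Hence $\liminf_{t\to0}\|\Lambda^{1/2}w_t\|=0$. For $\tau>t$, \eqref{eq:flow} gives $\|\Lambda^{1/2}w_\tau\|\lesssim\|\Lambda^{1/2}w_t\|$. So $\Lambda^{1/2}w_\tau=0$ for every $\tau>0$, and $G=0$ because $\Lambda$ is injective.
\end{proof}

\end{document}
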